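\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Two-weight commutator bounds from one-weight bounds]{Two-weight bounds for multilinear commutators from one-weight bounds}
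\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}
\keywords{Commutators, Bloom estimates, multiple weights, weighted BMO}

\begin{document}

\begin{abstract}
We give a short proof of K.~Li's two-weight estimates for iterated commutators of multilinear Calder\'on--Zygmund operators. The upper bound is deduced from the one-weight inequality for the operator itself, without using its kernel or any sparse bound.
\end{abstract}

\maketitle

\section{Introduction}

Coifman, Rochberg and Weiss \cite{CRW} proved that the commutator $[b,T]f=bTf-T(bf)$ of a singular integral is bounded on $L^p$ when $b\in\BMO$. One of their proofs, the Cauchy integral trick, needs nothing about $T$ except its weighted bounds; see \cite{BMMST} for a systematic account. For two weights $\mu,\lambda\in A_p$, Bloom \cite{Bloom} showed that the commutator of the Hilbert transform maps $L^p(\mu)$ to $L^p(\lambda)$ exactly when $b$ lies in the weighted space $\BMO_\nu$, where $\nu=(\mu/\lambda)^{1/p}$. General Calder\'on--Zygmund operators and iterated commutators were treated in \cite{ST,HLW,LOR17,LOR19,Hyt21}. Since such a $b$ need not be in $\BMO$, the Cauchy integral trick does not apply, and these proofs go back to the structure of $T$.

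For an $n$-linear operator $T$ and $\vec f=(f_1,\dots,f_n)$, one sets
\[
[b,T]_i(\vec f)=bT(\vec f)-T(f_1,\dots,bf_i,\dots,f_n).
\]
Kunwar and Ou \cite{KO} obtained Bloom estimates for these commutators under $A_{p_i}$ conditions on individual weights. Li \cite{Li} removed those conditions and reached the multiple weight classes $A_{\vec p}$ of \cite{LOPTT}. For later product space and off-diagonal variants, see \cite{ALM,Zeng}. Our purpose is to give a simpler proof of Li's result.

Throughout, $1<p_1,\dots,p_n<\infty$ and $\frac1p=\sum_j\frac1{p_j}$. In both theorems below we fix $1\le i\le n$ and $k\ge1$, assume that
\begin{equation}\label{eq:hyp}
(w_1,\dots,w_n),\ (w_1,\dots,w_{i-1},\lambda_i,w_{i+1},\dots,w_n)\in A_{\vec p},
\end{equation}
and put $\nu=(w_i/\lambda_i)^{1/p_i}$ and $v=\lambda_i^{p/p_i}\prod_{j\ne i}w_j^{p/p_j}$.

\begin{thm}[Li]\label{thm:upper}
Let $T$ be an $n$-linear Calder\'on--Zygmund operator with a Dini kernel. Let $\theta_1,\dots,\theta_k\in[0,1]$ have sum $1$, and suppose that $\nu^{\max_\ell\theta_\ell}\in A_\infty$. If $b_\ell\in\BMO_{\nu^{\theta_\ell}}$ for $1\le\ell\le k$, then
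\[
\big\|[b_k,\dots,[b_1,T]_i\dots]_i(\vec f)\big\|_{L^p(v)}
\lesssim\prod_{\ell=1}^k\|b_\ell\|_{\BMO_{\nu^{\theta_\ell}}}\prod_{j=1}^n\|f_j\|_{L^{p_j}(w_j)}.
\]
\end{thm}

\begin{rem}
The only properties of $T$ in our proof are multilinearity and the one-weight inequality \eqref{eq:oneweight}, in which no symbol appears. So the theorem holds for every operator with these two properties.
\end{rem}

The proof in \cite{Li} starts from a pointwise sparse bound for the iterated commutator and expands each oscillation over a further sparse family. It then estimates compositions of weighted sparse operators, one for each ordering of the symbols, with different arguments for $p\le1$ and $p>1$. We need none of these steps. We add one symbol at a time, for all $p$ at once, using two observations.
\begin{enumerate}
\item Suppose that a weight remains in $A_\infty$ when multiplied by $\nu^q$. Then it also does so when multiplied by $(\nu+h)^q$, for any $0\le h\in\BMO_\nu$.
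\item The commutator is a sum of pieces $2^m1_{\{b\in I\}}T1_{\{b\in J\}}$, boundedly many for each $m\in\Z$, where $I,J\subset\R$ and $\dist(I,J)\ge2^m$.
\end{enumerate}
With $h=\dist(b,J)$, the function $\nu+h$ equals $\nu$ on the input set of such a piece and exceeds $2^m$ on its output set. Thus the \emph{one-weight} inequality for the weight built from $\nu+h$ is a \emph{two-weight} inequality for the piece. A small perturbation of this weight makes the pieces summable.

Two earlier works on linear operators are closest to ours. Isralowitz, Pott and Treil \cite{IPT} derive Bloom estimates from \emph{matrix} weighted estimates. One column of their $2\times2$ matrix has length comparable to $\lambda^{1/p}(\nu+|b|)$, so the $A_p$ version of (1) is implicit there. Laukkarinen and Lorist \cite{LL} recently observed that scalar weighted estimates already imply Bloom estimates, by passing through sparse forms, convex body domination and sparse forms for the commutator. Our route is direct, and it covers multilinear operators and $p<1$ because it uses no duality. The perturbation of weights by small $\BMO$ exponents is borrowed from \cite{CRW}. It was used in \cite{Hyt16,KO} to raise the order of a known Bloom estimate when the symbol is also in $\BMO$.

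For completeness we also prove the converse estimate from \cite{Li}.

\begin{thm}[Li]\label{thm:lower}
Let $T$ be a non-degenerate $n$-linear Calder\'on--Zygmund operator, $b\in L^k_{\loc}$ and $\nu^{1/k}\in A_\infty$. Then the $k$-fold commutator $C_b^k(T)=[b,\dots,[b,T]_i\dots]_i$ satisfies
\[
\|b\|_{\BMO_{\nu^{1/k}}}^k\lesssim
\big\|C_b^k(T):L^{p_1}(w_1)\times\dots\times L^{p_n}(w_n)\to L^{p,\infty}(v)\big\|.
\]
\end{thm}

Here we keep the median method of \cite{LOR19,Hyt21,Li} and only shorten its last step. That method is for real $b$, and we add a paragraph that allows complex $b$. Complex symbols in higher order commutators were recently handled in a different way by J.~Li and K.~Li \cite{LiLi}, who treat linear operators and note that their technique extends to multilinear ones.

Section \ref{sec:prelim} contains the definitions and observation (1). Theorems \ref{thm:upper} and \ref{thm:lower} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Section \ref{sec:further} describes the scope of the argument.

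\section{Definitions and two lemmata}\label{sec:prelim}

\subsection{Notation}
A weight is a measurable function on $\R^d$ that is positive and finite almost everywhere. The averages of $f$ over a cube $Q$ with respect to $\ud x$ and $\mu\ud x$ are $\av f_Q$ and $\av f_Q^\mu$. The constants in $\lesssim$ and $\sim$ depend only on $d,n,k,T$, the exponents, and upper bounds for the characteristics of the weights in the hypotheses. Whenever we conclude that a weight is in $A_\infty$ or $A_{\vec p}$, its characteristic is bounded by a constant of this kind.

\subsection{Weights and BMO spaces}
For $\nu\in L^1_{\loc}$ let $\|b\|_{\BMO_\nu}=\sup_Q\av{|b-\av b_Q|}_Q/\av\nu_Q$, and let $\BMO=\BMO_1$. If $\Phi$ is $1$-Lipschitz, then comparison with the constant $\Phi(\av b_Q)$ gives
\begin{equation}\label{eq:lip}
\|\Phi(b)\|_{\BMO_\nu}\le2\|b\|_{\BMO_\nu}.
\end{equation}

The geometric mean $G_Q(w)=\exp\av{\log w}_Q$ is multiplicative in $w$ and is at most $\av w_Q$. We use Hru\v s\v cev's description \cite{Hru} of $A_\infty$ by the condition
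\[
[w]_{A_\infty}=\sup_Q\frac{\av w_Q}{G_Q(w)}<\infty.
\]
Such a weight satisfies a reverse H\"older inequality $\av{w^r}_Q^{1/r}\lesssim\av w_Q$ with some $r>1$, and for some $\gamma>0$
\begin{equation}\label{eq:sets}
\Big(\frac{|E|}{|Q|}\Big)^{1/\gamma}\lesssim\frac{w(E)}{w(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\gamma},\qquad E\subset Q;
\end{equation}
see \cite[Section 7.3]{Gra}. In particular it is doubling. We also recall that for $w\in A_\infty$ and real $\varphi$,
\begin{equation}\label{eq:perturb}
\|\log w\|_{\BMO}\le2[w]_{A_\infty},\qquad\text{and}\qquad
we^\varphi\in A_\infty\ \text{ if }\ \|\varphi\|_{\BMO}\le c(d,[w]_{A_\infty}).
\end{equation}
Indeed, $\psi=\log(w/G_Q(w))$ has mean zero on $Q$, so $\av{|\psi|}_Q=2\av{\psi_+}_Q\le2\av{e^\psi}_Q$. The second claim holds because $\av{we^{\varphi-\av\varphi_Q}}_Q\lesssim\av w_Q$, by the H\"older, reverse H\"older and John--Nirenberg inequalities.

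Given $\vec w=(w_1,\dots,w_n)$, put $w=\prod_jw_j^{p/p_j}$ and $\sigma_j=w_j^{1-p_j'}$. The class $A_{\vec p}$ is defined by
\[
[\vec w]_{A_{\vec p}}=\sup_Q\av w_Q\prod_{j=1}^n\av{\sigma_j}_Q^{p/p_j'}<\infty.
\]
As $w\prod_j\sigma_j^{p/p_j'}=1$, we may divide each average here by the corresponding geometric mean without changing the product. All factors are then at least $1$, which gives the following fact from \cite{LOPTT}:
\begin{equation}\label{eq:Ap}
\vec w\in A_{\vec p}\quad\Longleftrightarrow\quad w,\sigma_1,\dots,\sigma_n\in A_\infty.
\end{equation}

\subsection{Operators}\label{subsec:op}
An $n$-linear Calder\'on--Zygmund operator is bounded from $L^{q_1}\times\dots\times L^{q_n}$ to $L^q$ for some $q_j\in(1,\infty]$ with $\frac1q=\sum_j\frac1{q_j}>0$. For $f_j\in L_c^\infty$ (bounded with compact support) it satisfies
\[
T(\vec f)(x)=\int K(x,y_1,\dots,y_n)\prod_jf_j(y_j)\ud\vec y\qquad\text{for a.e. }x\notin\bigcap_j\supp f_j.
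\]
Writing $D=\sum_j|x-y_j|$, one requires that $|K|\le CD^{-nd}$, and that $K$ changes by at most $CD^{-nd}\omega(t/D)$ when one variable is moved a distance $t\le\frac12\max_j|x-y_j|$. The modulus $\omega$ is increasing and subadditive, and the Dini condition is $\int_0^1\omega(t)\frac{\ud t}t<\infty$. We call $T$ non-degenerate if for all $y$ and $r>0$ there is $x\notin B(y,r)$ with $|K(x,y,\dots,y)|\gtrsim r^{-nd}$. In Theorem \ref{thm:lower} the Dini condition may be weakened to $\omega(0+)=0$.

The standard one-weight inequality states that, in the Dini case, there is an increasing function $\phi$ such that
\begin{equation}\label{eq:oneweight}
\|T(\vec f)\|_{L^p(w)}\le\phi([\vec w]_{A_{\vec p}})\prod_{j=1}^n\|f_j\|_{L^{p_j}(w_j)},\qquad\vec w\in A_{\vec p},\quad f_j\in L_c^\infty.
\end{equation}
See \cite{LOPTT} for power moduli and \cite{LZ} for Dini moduli. By \cite{DHL,LMS} one can take $\phi(t)=Ct^{\max\{1,p_1'/p,\dots,p_n'/p\}}$, but the form of $\phi$ is irrelevant here.

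Commutators are initially defined on those $f_j\in L^\infty_c\cap L^{p_j}(w_j)$ for which all the symbols are bounded on $\{f_j\ne0\}$, so that $T$ is only applied to functions in $L_c^\infty$. These $f_j$ are dense in $L^{p_j}(w_j)$, and the estimates extend by continuity.

\subsection{Making weights out of weighted BMO functions}
We begin with a weighted John--Nirenberg inequality of the kind found in \cite{MW,Li}, proved by the usual stopping time. Only the case $\mu=1$ is needed for Theorem \ref{thm:upper}.

\begin{lem}\label{lem:jn}
Let $q>0$ and $\mu,\nu,\sigma,\nu^q\sigma\in A_\infty$. Suppose that $h\in L^1_{\loc}(\mu)$ and $\av{|h-\av h_Q^\mu|}_Q^\mu\le\av\nu_Q$ for all cubes $Q$. Then for all cubes $Q$,
\[
\int_Q|h-\av h_Q^\mu|^q\sigma\lesssim\int_Q\nu^q\sigma.
\]
\end{lem}

\begin{proof}
For $N\ge1$ put $g_Q=\min\{|h-\av h^\mu_Q|,N\}$ and $\tau=(\nu^q+\frac1N)\sigma$. Then $X=\sup_Q\tau(Q)^{-1}\int_Qg_Q^q\sigma$ is finite. Fix $Q$ and $L>1$, and let $P$ run over the maximal dyadic subcubes of $Q$ with $\av{|h-\av h_Q^\mu|}_P^\mu>L\av\nu_Q$. Since $\mu$ is doubling,
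\[
g_Q\le CL\av\nu_Q+\sum_Pg_P1_P\qquad\text{a.e. on }Q.
\]
We have $\sum_P\mu(P)\le\mu(Q)/L$. By \eqref{eq:sets} for $\mu$, $\sigma$ and $\nu^q\sigma$, we can therefore fix $L$, independently of $N$ and $Q$, so that $\sum_P\tau(P)\le2^{-q-1}\tau(Q)$. Also $\av\nu_Q^q\av\sigma_Q\lesssim G_Q(\nu^q\sigma)\le\av\tau_Q$. Hence
\[
\int_Qg_Q^q\sigma\le(2CL)^q\av\nu_Q^q\,\sigma(Q)+2^qX\sum_P\tau(P)\le\Big(C'+\frac X2\Big)\tau(Q).
\]
Thus $X\le2C'$, and we let $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:key}
Let $\nu\in A_\infty$, $h\ge0$ and $\|h\|_{\BMO_\nu}\le2$. Then $H=\nu+h\in A_\infty$. Moreover, for every real $q\neq0$,
\[
\sigma,\ \nu^q\sigma\in A_\infty\quad\Longrightarrow\quad H^q\sigma\in A_\infty.
\]
\end{lem}

\begin{proof}
Note that $\|H\|_{\BMO_\nu}\le4$. Fix $Q$ and put $g=|H-\av H_Q|$. Since $H\ge\nu$,
\[
\frac H{\av H_Q}\le1+\frac g{\av\nu_Q},\qquad\frac{\av H_Q}H\le1+\frac g\nu.
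\]
The second inequality gives $\av H_Q/G_Q(H)\le G_Q(\nu+g)/G_Q(\nu)\le5[\nu]_{A_\infty}$, so $H\in A_\infty$. Next we apply Lemma \ref{lem:jn} to $H/4$ with exponent $|q|$, using the weight $\sigma$ if $q>0$ and the weight $\nu^q\sigma$ if $q<0$. This gives
\begin{align*}
\av\nu_Q^{-q}\av{g^q\sigma}_Q&\lesssim\av\nu_Q^{-q}\av{\nu^q\sigma}_Q\sim G_Q(\sigma)\le\av\sigma_Q&&\text{if }q>0,\\
\av{(g/\nu)^{|q|}\sigma}_Q&=\av{g^{|q|}\nu^q\sigma}_Q\lesssim\av\sigma_Q&&\text{if }q<0.
\end{align*}
In either case we obtain $\av{H^q\sigma}_Q\lesssim\av H_Q^q\av\sigma_Q\sim G_Q(H^q\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The pieces of the commutator come from a periodic Whitney type decomposition of the function $\alpha-\beta$. For $m\in\Z$ and $0\le r\le5$, let
\[
I_{m,r}=\{\alpha\in\R:\fl{2^{-m}\alpha}\equiv r\pmod6\}.
\]

\begin{lem}\label{lem:digits}
There are numbers $c(r,s)$, and a finite sum $e(\alpha,\beta)$ of products $\varphi(\alpha)\psi(\beta)$ of bounded Borel functions, such that for all $\alpha,\beta\in\R$ and $M\in\Z$,
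\[
\alpha-\beta=\sum_{r,s=0}^5c(r,s)\sum_{m\ge M}2^m1_{I_{m,r}}(\alpha)1_{I_{m,s}}(\beta)+2^Me(2^{-M}\alpha,2^{-M}\beta).
\]
Moreover, $\dist(I_{m,r},I_{m,s})\ge2^m$ whenever $c(r,s)\ne0$.
\end{lem}

\begin{proof}
Let $R(t)$ be the multiple of $3$ nearest to the integer $t$, and put
\[
c(r,s)=R(r-s)-2R(\fl{r/2}-\fl{s/2}),\qquad r,s\in\Z.
\]
This function is $6$-periodic in each variable and vanishes when $|r-s|\le1$, which proves the last claim. The numbers $D_m=2^mR(\fl{2^{-m}\alpha}-\fl{2^{-m}\beta})$ vanish for large $m$, and
\[
D_m-D_{m+1}=2^mc(\fl{2^{-m}\alpha},\fl{2^{-m}\beta}).
\]
Summing over $m\ge M$ gives the identity with $e(\alpha,\beta)=\alpha-\beta-R(\fl\alpha-\fl\beta)$. This $e$ is the difference of the fractional parts of $\alpha$ and $\beta$, plus a function of the residues of $\fl\alpha$ and $\fl\beta$ modulo $3$. So it has the required form.
\end{proof}

It is convenient to treat weights as multipliers. Call $\vec u=(u_1,\dots,u_n)$ \emph{admissible} if $(u_1^{p_1},\dots,u_n^{p_n})\in A_{\vec p}$, and write $u=u_1\cdots u_n$. By \eqref{eq:Ap}, this means that $u^p$ and all $u_j^{-p_j'}$ are in $A_\infty$. In the following statement the symbols may act in different entries, which costs nothing.

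\begin{prop}\label{prop:main}
Let $T$ be an $n$-linear operator satisfying \eqref{eq:oneweight}, and let $k\ge0$. For $1\le\ell\le k$ let $1\le i_\ell\le n$, let $\nu_\ell\in A_\infty$, and let $b_\ell$ be a bounded real function with $\|b_\ell\|_{\BMO_{\nu_\ell}}\le1$. Suppose that the tuple $\vec u^A$ with entries
\[
u_j^A=u_j\prod_{\ell\in A:\ i_\ell=j}\nu_\ell
\]
is admissible for every $A\subset\{1,\dots,k\}$. Then for $f_j\in L_c^\infty$,
\[
\big\|u\,[b_k,\dots,[b_1,T]_{i_1}\dots]_{i_k}(\vec f)\big\|_{p}\lesssim\prod_{j=1}^n\big\|u_j^{\{1,\dots,k\}}f_j\big\|_{p_j},
\]
with a constant independent of the norms $\|b_\ell\|_\infty$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being \eqref{eq:oneweight}. Let $k\ge1$ and, to fix the notation, $i_k=1$. Within this proof $b=b_k$, $\nu=\nu_k$, and $S$ is the commutator with $b_1,\dots,b_{k-1}$. Put $g_j=u_j^{\{1,\dots,k\}}f_j$. We may assume that $g_j\in L^{p_j}$.

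Call a tuple of weights $\vec a$ \emph{allowed} if $(a_1u_1^A,\dots,a_nu_n^A)$ is admissible for all $A\subset\{1,\dots,k-1\}$. For allowed $\vec a$ and bounded $\psi$, the induction hypothesis says that
\begin{equation}\label{eq:ih}
\|a_1\cdots a_n\,u\,S(\psi f_1,f_2,\dots,f_n)\|_p\lesssim\Big\|\frac{a_1}\nu\psi g_1\Big\|_{p_1}\prod_{j=2}^n\|a_jg_j\|_{p_j}.
\end{equation}
By assumption, $(1,1,\dots,1)$ and $(\nu,1,\dots,1)$ are allowed.

\smallskip
\emph{Step 1: the decomposition.}
Apply Lemma \ref{lem:digits} with $\alpha=b(x)$ and $\beta=b(y)$. The terms with $2^m>2\sup|b|$ vanish identically, so the sum is finite. A finite identity $\sum_t\varphi_t(x)\psi_t(y)\equiv0$ between bounded functions implies $\sum_t\varphi_tS(\psi_tf_1,f_2,\dots,f_n)=0$, as one sees by expanding the $\psi_t$ in a basis of their span. Therefore
\begin{gather*}
[b,S]_1(\vec f)=\sum_{r,s=0}^5c(r,s)\sum_{m\ge M}S_m^{r,s}+\mathcal E_M,\\
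S_m^{r,s}=2^m1_{\{b\in I_{m,r}\}}S(1_{\{b\in I_{m,s}\}}f_1,f_2,\dots,f_n),
\end{gather*}
where $\mathcal E_M$ is the contribution of $e$. By \eqref{eq:ih} with $\vec a=(\nu,1,\dots,1)$ we have $\|\nu u\mathcal E_M\|_p\lesssim2^M\prod_j\|g_j\|_{p_j}$. Thus $\sum_{M<0}|\mathcal E_M|^p<\infty$ a.e., and so $\mathcal E_M\to0$ a.e.\ as $M\to-\infty$. It remains to fix $r,s$ with $c(r,s)\ne0$, write $S_m=S_m^{r,s}$, and estimate $u\sum_{m\in\Z}|S_m|$ in $L^p$.

\smallskip
\emph{Step 2: one piece.}
Fix $m$ and set
\[
H=\nu+\dist(b,I_{m,s}),\qquad\rho_m=\min\{2^{-m}\nu,\,2^m\nu^{-1}\}.
\]
By \eqref{eq:lip}, Lemma \ref{lem:key} applies to $H$. Using it with
\[
(\sigma,q)=\big((u_1^A\cdots u_n^A)^p,\,p\big)\qquad\text{and}\qquad(\sigma,q)=\big((u_1^A)^{-p_1'},\,-p_1'\big),
\]
we see that $(H,1,\dots,1)$ is allowed. The functions $\log H$, $\log\nu$ and $\log\rho_m=-|\log\nu-m\log2|$ have $\BMO$ norms $\lesssim1$, by \eqref{eq:perturb} and \eqref{eq:lip}. So by \eqref{eq:perturb} there is $\eps>0$, independent of $m$, such that $\delta=(n+1)\eps\le1$ and
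\[
\vec a=\big(H(H/\nu)^\delta\rho_m^\eps,\ \rho_m^\eps,\ \dots,\ \rho_m^\eps\big)
\]
is allowed, with characteristics bounded uniformly in $m$.

On $\{b\in I_{m,s}\}$ we have $H=\nu$, so $a_1/\nu=\rho_m^\eps$. On $\{b\in I_{m,r}\}$ we have $H\ge\max\{\nu,2^m\}$, so
\[
a_1\cdots a_n\ge2^m\Big(\frac H{2^m}\cdot\frac H\nu\Big)^\delta\rho_m^{n\eps}\ge2^m\rho_m^{n\eps-\delta}=2^m\rho_m^{-\eps}.
\]
Hence \eqref{eq:ih} with $\psi=1_{\{b\in I_{m,s}\}}$ gives
\begin{equation}\label{eq:piece}
\|\rho_m^{-\eps}uS_m\|_p\lesssim\prod_{j=1}^n\|\rho_m^\eps g_j\|_{p_j}.
\end{equation}

\smallskip
\emph{Step 3: summation.}
At each point, $\rho_m\le1$ and $\sum_m\rho_m^\eps\lesssim1$, this being a sum of two geometric series. In particular $\sum_m|S_m|\lesssim\sup_m\rho_m^{-\eps}|S_m|$. By \eqref{eq:piece} and H\"older's inequality for sums, with the exponents $p_j/p$,
\[
\Big\|u\sum_m|S_m|\Big\|_p^p\lesssim\sum_m\|\rho_m^{-\eps}uS_m\|_p^p
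\lesssim\prod_{j=1}^n\Big(\sum_m\|\rho_m^\eps g_j\|_{p_j}^{p_j}\Big)^{p/p_j}
\lesssim\prod_{j=1}^n\|g_j\|_{p_j}^p.
\]
This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The commutator is linear in each symbol, so we may assume that each $b_\ell$ is real with $\|b_\ell\|_{\BMO_{\nu^{\theta_\ell}}}\le\frac12$. Take $i_\ell=i$ and $\nu_\ell=\nu^{\theta_\ell}$. Then $\nu_\ell\in A_\infty$, because $[\sigma^t]_{A_\infty}\le[\sigma]_{A_\infty}^t$ for $0\le t\le1$. Take also $u_i=\lambda_i^{1/p_i}$ and $u_j=w_j^{1/p_j}$ for $j\ne i$, so that $u^p=v$. We have
\[
(u_i^A)^{p_i}=w_i^t\lambda_i^{1-t},\qquad t=\sum_{\ell\in A}\theta_\ell\in[0,1],
\]
so every $\vec u^A$ is admissible by \eqref{eq:hyp} and H\"older's inequality.

By \eqref{eq:lip}, Proposition \ref{prop:main} now gives the desired estimate for the truncated symbols $\max\{-N,\min\{b_\ell,N\}\}$, uniformly in $N$. For $\vec f$ as in Subsection \ref{subsec:op} and large $N$, the truncation does not change the commutator on the set $\{\max_\ell|b_\ell|\le N\}$. Monotone convergence finishes the proof.
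\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $\mathcal N\in(0,\infty)$ be an upper bound for the norm of the commutator, and fix a cube $Q$ with centre $y_0$. Let $x_0$ be given by non-degeneracy for $y_0$ and $r=\Lambda\ell(Q)$, and put $K_0=K(x_0,y_0,\dots,y_0)$. The size condition forces $|x_0-y_0|\sim r$. Let $\wt Q$ be the translate of $Q$ centred at $x_0$. On $\wt Q\times Q^n$ we have $|K-K_0|\lesssim\omega(C/\Lambda)r^{-nd}$. So for a large constant $\Lambda$,
\begin{equation}\label{eq:kernel}
|K-K_0|\le\tfrac12|K_0|\quad\text{on }\wt Q\times Q^n,\qquad|K_0|\gtrsim|Q|^{-n}.
\end{equation}

We claim that there are $\alpha\in\C$ and a partition of $Q$ into boundedly many sets $F$, each paired with a set $E\subset\wt Q$ of measure $|E|\gtrsim|Q|$, such that for $(x,y)\in E\times F$
\begin{equation}\label{eq:median}
\begin{gathered}
|b(x)-b(y)|\gtrsim|b(y)-\alpha|,\\
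(b(x)-b(y))^k\text{ stays in one closed sector of opening }\pi/3.
\end{gathered}
\end{equation}
For real $b$, let $\alpha$ be a median of $b$ on $\wt Q$. Pair $Q\cap\{b\le\alpha\}$ with $\wt Q\cap\{b\ge\alpha\}$, and $Q\cap\{b>\alpha\}$ with $\wt Q\cap\{b\le\alpha\}$.

For complex $b$, choose by compactness $\alpha\in\C$ and $R\ge0$, with $R$ as small as possible, such that $E_0=\wt Q\cap\{|b-\alpha|\le R\}$ has measure at least $|Q|/2$. Let $\eta>0$ be small. The sets $F$ are the preimages under $b$ of the following pieces of $\C$.
\begin{itemize}
\item Cut $\{|z-\alpha|\ge R/\eta\}$ by $O(\eta^{-1})$ sectors with vertex $\alpha$ and opening at most $\eta$, and take $E=E_0$. Here $b(x)-z=(\alpha-z)(1+O(\eta))$.
\item If $R>0$, cut $\{|z-\alpha|<R/\eta\}$ into $O(\eta^{-4})$ pieces of diameter at most $\eta R$. Given a piece, pick $z_0$ in it. By minimality, $|b-z_0|>R/2$ on at least half of $\wt Q$. Choose a subset $E$ of this set, with $|E|\gtrsim\eta|Q|$, on which $b-z_0$ stays in a sector of opening $\eta$. Here $b(x)-z=(b(x)-z_0)(1+O(\eta))$, which has modulus $\gtrsim R\ge\eta|z-\alpha|$.
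\end{itemize}
In both cases \eqref{eq:median} holds once $\eta$ is small in terms of $k$.

Now let $Q_N=Q\cap\{|b|+\sum_j\sigma_j\le N\}$, and test the commutator on $f_i=\sigma_i1_{F\cap Q_N}$ and $f_j=\sigma_j1_{Q_N}$, $j\ne i$. By \eqref{eq:kernel} and \eqref{eq:median}, for $x\in E$ the integrand $(b(x)-b(y_i))^kK(x,\vec y)\prod_jf_j(y_j)$ stays in a sector of opening $2\pi/3$. Hence
\[
|C_b^k(T)(\vec f)|\gtrsim\av{|b-\alpha|^kf_i}_Q\prod_{j\ne i}\av{f_j}_Q\qquad\text{a.e. on }E.
\]
Since $v\in A_\infty$, \eqref{eq:sets} gives $v(E)\gtrsim v(Q)$. We use the weak type bound, let $N\to\infty$ and sum over $F$ to get
\[
v(Q)^{1/p}\av{|b-\alpha|^k}_Q^{\sigma_i}\prod_{j=1}^n\av{\sigma_j}_Q\lesssim\mathcal N\prod_{j=1}^n\sigma_j(Q)^{1/p_j}.
\]
As $v^{-1/p}\prod_j\sigma_j^{-1/p_j'}=\nu$, it follows that
\[
\av{|b-\alpha|^k}_Q^{\sigma_i}\lesssim\mathcal N\av v_Q^{-1/p}\prod_{j=1}^n\av{\sigma_j}_Q^{-1/p_j'}\le\mathcal N\,G_Q(\nu)\le\mathcal N\av{\nu^{1/k}}_Q^k.
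\]
Thus $\av{|b-\av b_Q^{\sigma_i}|}_Q^{\sigma_i}\lesssim\mathcal N^{1/k}\av{\nu^{1/k}}_Q$ for every $Q$. Lemma \ref{lem:jn}, with $\mu=\sigma_i$, $\sigma=1$, $q=1$ and the weight $\nu^{1/k}$, yields
\[
\int_Q|b-\av b_Q|\le2\int_Q|b-\av b_Q^{\sigma_i}|\lesssim\mathcal N^{1/k}\int_Q\nu^{1/k},
\]
which is the assertion.\qed

\section{Further remarks}\label{sec:further}

At the end of \cite[Section 3]{Li} there is a version of Theorem \ref{thm:upper} with symbols in all the entries $i$ of a set $\mathcal I$, stated with the details of the proof omitted. Each such entry has its own weight $\lambda_i$ and its own exponents $\theta_\ell$ with sum $1$. The assumption \eqref{eq:hyp} is made for every tuple obtained from $\vec w$ by replacing some of the $w_i$, $i\in\mathcal I$, by $\lambda_i$. This version also follows from Proposition \ref{prop:main}. Take $u_i=\lambda_i^{1/p_i}$ for $i\in\mathcal I$ and $u_j=w_j^{1/p_j}$ otherwise. Each $\vec u^A$ then corresponds to a weighted geometric mean of the assumed tuples, so it is admissible by H\"older's inequality, and the symbols are truncated as before.

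For $n=1$, Theorem \ref{thm:upper} holds for any linear operator whose norm on $L^p(w)$ is bounded by an increasing function of $[w]_{A_p}$. Rough homogeneous singular integrals $T_\Omega$, with $\Omega$ bounded and of mean zero, have this property \cite{HRT}. So the two-weight bound for their iterated commutators, which has a separate argument in \cite[Section 5]{Li}, is included, and the symbols may be different.

Finally, our proof applies \eqref{eq:oneweight} to auxiliary weights with larger characteristics, and we make no claim of sharp dependence on the weight constants. For that question the sparse methods of \cite{LOR17,LOR19,Li} give more.

\end{document}
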